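# Island density in epitaxial growth with mobile clusters: matching bounds for a lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The island density is determined, up to constant factors, for a two-dimensional stochastic model of submonolayer growth with extended islands and mobile clusters of up to $m$ atoms. No mean-field approximation is made. The result establishes the flux exponent $m/(2m+1)$ and the power of its logarithmic correction. It is uniform in the mobility of the largest mobile cluster, so it also covers the crossover between successive exponents. For adatoms and dimers, the dimer diffusion coefficient enters only through $\min(D_1,D_2)$, which corrects the formula used for Cu/Cu(001). The same length controls the step density at every fixed coverage below one monolayer, including the coalescence regime.

---

A film deposited on a flat crystal surface builds its first layer in three stages. At low coverage $\theta$, diffusing adatoms meet one another and form nuclei. Later, nearly all of them reach an existing island instead. Finally, the islands touch and merge. The density of nuclei, $N\sim\ell^{-2}$, is commonly fitted to a power $F^\gamma$ of the flux, and the fit is used to infer atomic hopping rates [1].

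For Cu/Cu(001), Furman *et al.* [2] compared diffraction data with Monte Carlo simulations and concluded that both adatoms and dimers are mobile. They interpreted their results through

$$\ell\sim (D_1D_2/F^2)^{1/10},\tag{1}$$

where $D_s$ is the diffusion coefficient of a cluster of $s$ atoms. They attributed the departures from $\gamma=2/5$ at $\theta=0.3$ to coalescence. Equation (1) is the case $m=2$ of the prediction $\gamma=m/(2m+1)$, which rests on scaling arguments [3] and rate equations [4]. Similar methods, supported by simulations, have been applied to the onset of dimer mobility [5], to the logarithmic correction when only adatoms move [6], and to mobilities that decay as a power of the size [7]. The closest published rigorous work on a spatial model that I know is that of Georgiou and Wade [8], on an interval with point islands and immobile dimers.

In this paper I prove matching upper and lower bounds on $N$ in two dimensions. The proof controls the spatial correlations and the large empty regions that rate equations average away.

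The substrate is an $L\times L$ square lattice with periodic boundaries, initially empty. Atoms land on each site at rate $F$, and $\theta=Ft$. Fix $m\ge2$. A cluster of $s\le m$ atoms occupies one site and hops to each neighbor at rate $D_s$. Clusters on the same site merge irreversibly. If the total size exceeds $m$, the site becomes an immobile *nucleus* holding one of the atoms, and the remaining atoms count as captured there.

The immobile atoms occupy a growing set $A=A_t$, whose connected components are the *islands*. A cluster on a site of $A$ is captured. Its atoms are placed, one at a time, on sites outside $A$ adjacent to the capturing island, and never move again. Atoms are discarded once the layer is full. The placement rule may use the history of the islands and of the captures, and independent randomness, but not the clusters that are still mobile.

Let $q$ be the number of nuclei, $q_c\le q$ the number of islands, and $|\partial A|$ the number of bonds with exactly one end in $A$. Their means per site are $N(\theta)$, $N_c(\theta)$ and the step density $\sigma(\theta)$. A rule is *compact* if, for some constant $K$, it always gives

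$$|\partial A|\le K\sqrt{q|A|}.\tag{2}$$

Square islands that are allowed to overlap are an example [9].

Put $\Gamma=D_1/F$ and $\lambda=\ln\Gamma$. Clusters of size less than $m$ are called *light*. Let $D_-$ and $D_+$ be the smallest and largest of their rates, and assume

$$\kappa:=D_+/D_-\le\Gamma^{\eta},\qquad \eta=\frac1{16m(2m+1)^2}.\tag{3}$$

The rate $D_m\ge0$ is unrestricted, so for $m=2$ there is no assumption on the ratio of the rates. Define $\Pi_0=1$ and

$$\Pi_n=\min_{\substack{i+j=n+1\\ i,j\ge1}}\Pi_{i-1}\Pi_{j-1}\min(D_i,D_j),\qquad 
\ell_n=\Big(\frac{\Pi_n\lambda^n}{F^n}\Big)^{\frac1{4n+2}},\tag{4}$$

$$r=r(\theta)=\max_{n\in\{m-1,m\}}\ell_n\,\theta^{-1/(4n+2)},\qquad g=\ln(e/\theta).$$

Below, $c$ and $C$ denote positive constants. Unless stated otherwise, they depend only on $m$ and, where compactness is used, on $K$.

**Theorem.** *Assume (3). Let $\Gamma$ be sufficiently large, $L\ge\Gamma$, and $\Gamma^{-1/5}\le\theta\le1$.*

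*(a) For every placement rule, $N\le Cg^{2m}r^{-2}$.*

*(b) For every compact rule, $N\ge cr^{-2}$. Moreover, $N_c\ge cr^{-2}$ for $\theta\le\theta_1$, where $\theta_1>0$ depends only on $m$ and $K$.*

*(c) For every compact rule and fixed $\theta\in(0,1)$, $c/r\le\sigma\le C/r$. Here the constants, and the threshold on $\Gamma$, may also depend on $\theta$.*

At fixed coverage, therefore, $\ell=N^{-1/2}$ lies within constant factors of $\max(\ell_{m-1},\ell_m)$. For adatoms and dimers this reads

$$N\asymp\min\left\{\Big(\frac{F}{D_1\lambda}\Big)^{1/3},\ \Big(\frac{F^2}{D_1\min(D_1,D_2)\,\lambda^2}\Big)^{1/5}\right\},\tag{5}$$

where $\asymp$ means equality up to constant factors, here independent of $D_2$. Table I lists the three resulting regimes.

**TABLE I.** Regimes of Eq. (5). The last column is the activation energy of $\ell$, apart from the logarithm, when $D_1\propto e^{-E_0/k_BT}$ and $D_2\propto e^{-E_2/k_BT}$.

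| $D_2/D_1$ | $\ell$ | $\gamma$ | activation energy |
|---|---|---|---|
| below $(\Gamma\lambda)^{-1/3}$ | $(D_1\lambda/F)^{1/6}$ | $1/3$ | $E_0/6$ |
| between $(\Gamma\lambda)^{-1/3}$ and $1$ | $(D_1D_2\lambda^2/F^2)^{1/10}$ | $2/5$ | $(E_0+E_2)/10$ |
| above $1$ | $(D_1\lambda/F)^{1/5}$ | $2/5$ | $E_0/5$ |

The proof has two parts. The first shows that an empty region larger than $r$ soon acquires a large island, which limits the lifetime of every mobile cluster. The second uses this lifetime to count all the merger histories that can produce a nucleus.

Give every atom $m$ independent random walks, one for each size. From the moment it forms, a cluster follows the walk for its size carried by its oldest atom. A *unit walk* hops to each neighbor at rate one. The path of a mobile atom is a unit walk run on a clock of speed $D_s$, where $s$ is its current cluster size. The difference between two atoms in distinct clusters is a unit walk run at speed $D_i+D_j$. An atom is *immobilized* at the site where its cluster nucleates or is captured. Distances are in the maximum norm, and $B(x,R)$ is the box of radius $R$ around $x$.

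Set $\epsilon=2m\eta$ and $\theta_0=\Gamma^{-1/2+1/(8m+4)}$. Since $\Pi_n\le D_1^n$ and $\Pi_{m-1}\ge D_-^{m-1}$,

$$\Gamma^{1/7}\le r(\theta)\le\lambda\Gamma^{1/4-\epsilon}\qquad(\theta_0\le\theta\le1).$$

The radii at which nucleation and growth are examined below all lie in $[\Gamma^{1/8},\Gamma^{1/4-\epsilon/2}]$. For such $R$,

$$\kappa^mFR^4/D_-\le\Gamma^{-\epsilon}.\tag{6}$$

A merger history is a binary tree $\mathcal T$ whose leaves are atoms. With $y=FR^4/\lambda$, give it the weight

$$J_{\mathcal T}(R)=\prod_{\text{mergers }(i,j)}\frac{y}{\min(D_i,D_j)},$$

where $i$ and $j$ are the sizes that merge. The largest weight among trees with $n+1$ leaves is $J_n=y^n/\Pi_n$, which is infinite if $\Pi_n=0$. Put $J=\min(J_{m-1},J_m)$. The definition of $r$ and Eq. (6) give

$$\theta r^2J(r)=1,\qquad J_{m-1}\le\Gamma^{-\epsilon},\qquad \theta r^2\ge\Gamma^\epsilon.\tag{7}$$

Adding one adatom at a time gives

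$$J_n\ge(y/D_1)^n,\qquad J_m\ge J_{m-1}\,y/\min(D_1,D_m).\tag{8}$$

For $n\le m$, a tree with more than $n$ mergers, all between light clusters, therefore satisfies

$$J_{\mathcal T}\le(y/D_-)^{n+1}\le\Gamma^{-\epsilon}J_n.\tag{9}$$

I use four standard facts about the unit walk [10], for times up to $\Gamma$ and large $d$.

- Its kernel obeys $p_h(z,z')\le C(1+h)^{-1}\exp(-c|z-z'|/\sqrt{1+h})$.
- When it is killed outside $B(x,4d)$, its kernel is at least $c/d^2$ for $z,z'\in B(x,2d)$ and $d^2/2\le h\le d^2$.
- It stays within distance $d$ of its start for time $Md^2$ with probability at least $c(M)>0$.
- Started next to the origin, it avoids the origin for time $h\ge2$ with probability at most $C/\ln h$.

The *width* of a set is the larger of the numbers of rows and of columns that it meets. A set of $n$ sites has width at least $\sqrt n$.

**Lemma 1.** *Start a unit walk in $B(x,2d)$. The probability that it hits a target by time $d^2$, before leaving $B(x,4d)$, is at least*

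*(i) $c/\ln(ed/a)$, if the target is a subset of $B(x,2d)$ of width at least $a\in[1,d]$;*

*(ii) $c/\ln(ed)$, if the target is a point following any prescribed path in $B(x,2d)$.*

*Proof.* For (i), retain $\lceil a\rceil$ target sites in distinct rows or in distinct columns. The killed walk spends a mean time at least $ca$ on them. After the first hit, the mean remaining time on them is at most

$$C\sum_{0\le k\le a}\ln\frac{ed}{k+1}\le Ca\ln(ed/a).$$

The ratio of these two times bounds the hitting probability from below. In (ii) the corresponding times are $c$ and $C\ln(ed)$. ∎

A cluster arriving from outside can disrupt a nucleation sequence, so it is necessary to show that light intruders are rare even where there are no islands. Fix $R$ and $x$, and put

$$\tau=1/(FR^2),\qquad B=B(x,C_0R),\qquad w=C_1R^2/D_-,$$

with large constants $C_0,C_1$. By (6), $w\ll\tau$. A *block* is a time interval of length $5\tau$, written as $[0,5\tau]$, that begins after an arbitrary history. The *background* is the process obtained by deleting the atoms that land in $B$ during the block. A time $t$ is *quiet* if the background has no light cluster in $B$ during $[t,t+w]$.

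**Lemma 2.** *The mean length of the set of non-quiet times in $[\tau,4\tau]$ is $o(\tau)$ as $\Gamma\to\infty$, uniformly in the history. This remains true conditionally on the future walk of an existing $m$-cluster.*

*Proof.* The first step adapts the pairing argument for coalescing walks [11]. Put

$$d=\Gamma^{1/4},\quad t_d=d^2/D_-,\quad \xi=\lambda^2\sqrt\kappa\,d,\quad \psi(z)=e^{-|z-x|/\xi},$$

and let $Z(t)$ be the sum of $\psi$ over the light clusters of the background. Tag one atom in each. Partition the lattice into rectangles with sides between $d/2$ and $d$, and pair the tags within each rectangle. The unpaired tags have total weight at most $C\xi^2/d^2$.

By Lemma 1, with probability at least $c/\lambda$ the two tags of a pair meet, or one of them ceases to be light, within time $t_d$. To count each cluster once, order the tags and count only the first tag in each light cluster. In the event just described, at least one tag of the pair is no longer counted.

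A light atom uses clock time at most $\kappa d^2$ in this interval, so motion changes its weight by a mean relative amount at most $C\lambda^{-2}$. New atoms add at most $CFt_d\xi^2\le C\kappa\xi^2/d^2$ in the mean. Hence

$$\mathbb EZ(t+t_d)\le(1-c/\lambda)\,\mathbb EZ(t)+C\kappa\xi^2/d^2 .$$

Always $Z\le C\xi^2$, and $\lambda^3t_d\le\tau$. Iterating $\lambda^3$ times gives $\mathbb EZ(t)\le C\lambda^5\kappa^2$ for $t\ge\tau$.

Now follow, during $[t,t+2t_d]$, a tag or a new atom that starts at $z$, for as long as it is light. Divide its clock time, at most $2\kappa d^2$, into intervals of length $R^2$. After a visit to $B$, its unit walk spends a mean time at least $cR^2$ in $B(x,2C_0R)$ during the next $R^2$ units of clock time. The kernel bound limits the total mean time in that box to $CR^2\lambda\psi(z)$. Thus the mean number of intervals with a visit is at most $C\lambda\psi(z)$.

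Each such interval makes a set of times of length at most $Cw$ non-quiet. The mean non-quiet fraction of $[t,t+t_d]$ is therefore at most

$$C\lambda^6\kappa^2w/t_d\le C\lambda^6\Gamma^{2\eta-\epsilon}=o(1).$$

The walks of $m$-clusters were not used, which proves the last assertion. ∎

**Lemma 3.** *The following hold in a block, conditionally on any history.*

*(i) With probability at least $cJ_{m-1}(R)$, $B$ contains an $m$-cluster or an island site at some time.*

*(ii) If $D_m\ge FR^4$, then with probability at least $cJ_m(R)$, $B$ contains an island site at the end.*

*(iii) If $A\cap B(x,2R)$ has width at least $a\in[1,R]$, then with probability at least $c/\ln(eR/a)$ an atom that lands during the block is immobilized in $B(x,4R)$ before the block ends.*

*(iv) Given an $m$-cluster whose walk stays in $B(x,2R)$ throughout the block, with probability at least $c/\lambda$, $B$ contains an island site at the end.*

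*Proof.* Call a finite set of atoms, with their landing points, landing times and walks, a *pattern* for $\mathcal T$ if on an otherwise empty surface they merge according to $\mathcal T$. For each tree needed in (i) and (ii), I construct a family of patterns that is invariant under time shifts and confined to a box of radius $CR$. Its Poisson intensity per unit completion time will be

$$\beta_{\mathcal T}\ge cFR^2J_{\mathcal T}(R).\tag{10}$$

For a leaf, use an atom landing in a box of radius $R$. Suppose the last merger joins sizes $i$ and $j$, with $D_i\ge D_j$. Build the two subtrees in boxes separated by $2R$, and require the following.

- The $i$-cluster is completed within time $R^2/D_j$ after the $j$-cluster.
- The $j$-cluster stays within $R$ of its birthplace for time $CR^2/D_j$. This has probability at least $c$.
- The $i$-cluster hits it within time $CR^2/D_i$, remaining in a box of radius $CR$. By Lemma 1(ii), this has probability at least $c/\lambda$.

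The intensities of the subtrees are thus multiplied by $cR^2/(\lambda D_j)$, which proves (10) by induction.

Choose $C_0$ and $C_1$ large enough for these patterns. Their light clusters are then present during at most two intervals of length $w$. Two are needed only when a slow $m$-cluster waits for the last adatom. In case (ii) that wait is at most $R^2/D_m\le\tau$, so every pattern lasts less than $2\tau$.

Consider the event that the atoms landing in $B$ during the block are exactly one pattern, completed in $[3\tau,4\tau]$. Its probability is $e^{-5F|B|\tau}\beta_{\mathcal T}\tau\ge cJ_{\mathcal T}$, and these atoms are independent of the background. Average over time shifts of each pattern and apply Lemma 2. With conditional probability $1-o(1)$, both intervals begin at quiet times.

The true process is the superposition of pattern and background until they first meet. If both intervals begin at quiet times, any such meeting involves an $m$-cluster or an island. It therefore immobilizes a cluster of the pattern and leaves an island site in $B$. If there is no meeting, the pattern is completed. Taking trees of maximal weight proves (i) and (ii).

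For (iii) and (iv), let exactly one atom land in $B$ during the block, at a site of $B(x,R)$ and at a quiet time in $[3\tau,4\tau]$. This has probability at least $c$. Apply Lemma 1 to its walk, which needs time $R^2/D_1\le w$. Any earlier meeting immobilizes the atom inside $B(x,4R)$. In (iv), an earlier disappearance of the $m$-cluster also leaves an island site in $B$. ∎

**Lemma 4.** *Let $\theta_0\le\theta\le1$, $t=\theta/F$ and $r\le R\le r\Gamma^\eta$. Except with probability $Ce^{-c(R/r)^2}$, the set $A_t\cap B(x,2R)$ has width at least $cR\sqrt{\theta/g}$.*

*Proof.* First I obtain an island site, using blocks at the scale $R'=R/(2C_0)$. If $D_m\ge FR'^4$, each block succeeds with probability at least $cJ(R')$, by Lemma 3(ii).

Otherwise put $k=\lceil\min(\lambda,FR'^4/D_m)\rceil$. By (9), the best tree with $m+1$ leaves passes through size $m$. Hence, at this scale,

$$J=J_{m-1}\min(1,y/D_m)\le J_{m-1}k/\lambda .$$

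Within $k$ blocks, an $m$-cluster or an island site appears with probability at least $ckJ_{m-1}$. If it is an $m$-cluster, restart the blocks at that moment, centered on it. Its walk stays within $R'$ for $k$ more blocks with probability at least $c$, because $5k\tau D_m\le10R'^2$. Given this walk, Lemma 3(iv) produces an island site with probability at least $ck/\lambda$. Thus $2k$ blocks succeed with probability at least $ckJ$.

Repeating these trials and using (7), in both cases

$$\mathbb P\big(A_{t/2}\cap B(x,R)=\emptyset\big)\le Ce^{-c\theta R^2J(R)}\le Ce^{-c(R/r)^2}.$$

Next I make the island region grow during $[t/2,t]$. Let $x_0\in A_{t/2}\cap B(x,R)$. Put $k_*=\lceil\log_2\lambda\rceil$ and $d_k=8^{-k}R$, and set

$$\alpha_k=c_12^{-k}\theta/g\quad(0\le k\le k_*),\qquad \alpha_{k_*+1}=d_{k_*+1}^{-2},$$

with a small constant $c_1\le1/4$. Say that level $k$ is reached when $A\cap B(x_0,d_k)$ has width at least $\sqrt{\alpha_k}\,d_k$. The site $x_0$ supplies level $k_*+1$.

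Once level $k$ is reached, each block at scale $d_k$ immobilizes a new atom in $B(x_0,4d_k)$ with probability at least $c/\ln(e/\alpha_k)$, by Lemma 3(iii). If this atom is placed in $B(x_0,8d_k)$, it adds a site to that box. If not, its island crosses the annulus between the two boxes, which gives width at least $4d_k$ and hence level $k-1$. So $\alpha_{k-1}d_{k-1}^2$ successes always suffice to reach level $k-1$.

By (7), this number is at least $c\Gamma^\epsilon/\lambda^8$. By the Chernoff bound, the successes occur within time $C\alpha_{k-1}\ln(e/\alpha_k)/F$, except with probability $\exp(-c\Gamma^\epsilon/\lambda^8)$. These times sum to at most $Cc_1\ln(e/c_1)\,\theta/F$, which is less than $t/2$ for small $c_1$. The total failure probability of the growth stages is negligible, since $(R/r)^2\le\Gamma^{\epsilon/2}$. Level $0$ is the assertion. ∎

Now freeze $A=A_t$. Let $S(h)$ be the probability that an independent unit walk, started at a uniformly chosen site, avoids $A$ for time $h$. The probability includes the average over $A$. Put $\rho^2=gr^2$.

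**Lemma 5.** *For $1\le v\le\Gamma^\eta$, $S(v\rho^2)\le Ce^{-c\sqrt v}$.*

*Proof.* Take $R=v^{1/4}r$ and inspect the walk at the start of each of $\lfloor g\sqrt v\rfloor$ consecutive intervals of length $R^2$. Each inspected position is uniform and independent of $A$. Call it good if the conclusion of Lemma 4 holds there. By Markov's inequality, at least half of the positions are good, except with probability $Ce^{-c\sqrt v}$. From a good position, Lemma 1 gives probability at least $c/g$ of hitting $A$ in the next interval. The probability of surviving that many good positions is at most $e^{-c\sqrt v}$. ∎

This completes the first part. For the second, keep $A=A_t$ frozen and put $H=\rho^2\Gamma^\eta$. Choose $n\in\{m-1,m\}$ with $J_n(\rho)=J(\rho)$. Every size $s\le n$ has $D_s\ge y(\rho)$, by (6) and, when $s=m$, by (8). Equation (7) then gives

$$H/D_s\le t/m\qquad(s\le n).\tag{11}$$

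Consider trees whose proper subtrees have at most $n$ leaves. Call a pattern *short* if all its atoms land after $t$, and each cluster before the final merger avoids $A$ and lasts at most $H/D_s$. For a function $f$ of the site and of $A$, define

$$\|f\|_p=\Big(\mathbb E\,L^{-2}\sum_z|f(z)|^p\Big)^{1/p}.$$

**Lemma 6.** *Given the history up to $t$, the intensity of completions of short patterns for $\mathcal T$ at site $z$ is bounded, at all later times, by a function $b_{\mathcal T}(z)$ satisfying $\|b_{\mathcal T}\|_p\le C_pFJ_{\mathcal T}(\rho)$ for every $p\ge1$.*

*Proof.* For a leaf take $b=F$. For a tree of size $s\le n$, let $X$ be a walk with hop rate $D_s$. By time reversal, the density of the resulting clusters of age at most $H/D_s$ that have avoided $A$ is bounded by

$$u(z)=\int_0^{H/D_s}\mathbb E_z\big[b(X_h);\ X\text{ avoids }A\text{ up to }h\big]\,dh .$$

Apply the Cauchy–Schwarz inequality to $\mathbb E_z$, and then Hölder's inequality to the norm. Since the free walk preserves the uniform measure, Lemma 5 gives

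$$\|u\|_p\le\|b\|_{2p}\int_0^{H/D_s}S(D_sh)^{1/(2p)}dh\le C_p\frac{\rho^2}{D_s}\|b\|_{2p}.\tag{12}$$

Let the last merger join sizes $i$ and $j$, with functions $b',u'$ and $b'',u''$. The two subtrees use distinct atoms of a Poisson process independent of $A$. Dropping any constraint between them before both are complete, their intensities multiply, by the Mecke formula [12].

The merger occurs through a landing or a hop. Landings contribute $Fu'$ if $j=1$ and $Fu''$ if $i=1$. Each of the eight possible hops contributes $D_i$ or $D_j$ times

$$I(z)=\int_0^{H/D_i}\!\!\int_0^{H/D_j}\mathbb E\big[b'(X_h)\,b''(Y_{h'});\ \mathcal E\big]\,dh'\,dh .$$

Here $X$ and $Y$ are independent backward walks, started at $z$ and at a neighbor of $z$. On the event $\mathcal E$ they avoid $A$ up to times $h$ and $h'$, respectively, and avoid each other up to $\min(h,h')$. Define $b_{\mathcal T}$ as the sum of all these contributions.

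Split the integral at $t_0=\Gamma^{1/8}/(D_i+D_j)$. Where $h,h'\ge t_0$, the Markov property bounds it by

$$\mathbb E\big[u'(X_{t_0})\,u''(Y_{t_0});\ X\ne Y\text{ on }[0,t_0]\big].$$

The event here has probability at most $C/\lambda$. It depends only on the increments of the walks, which are independent of $z$ and $A$. In the rest of the integral, drop the mutual avoidance. The inequalities of Minkowski and Hölder give

$$\|I\|_p\le\frac C\lambda\|u'\|_{2p}\|u''\|_{2p}+t_0\big(\|b'\|_{2p}\|u''\|_{2p}+\|u'\|_{2p}\|b''\|_{2p}\big).$$

Insert (12), add the landing terms, and use $\Gamma^{1/8}\le\rho^2/\lambda$. The result is

$$\|b_{\mathcal T}\|_p\le\frac{C_p\,\rho^4}{\lambda\min(D_i,D_j)}\,\|b'\|_{4p}\|b''\|_{4p},$$

and induction completes the proof. ∎

*Proof of (a).* Consider the nuclei present at the final time, which is at most $1/F$, whose oldest atom landed in $[t,2t]$. Here $Ft\ge\theta_0$, and $r$, $g$, $\rho$, $H$ and $n$ refer to coverage $Ft$. All their atoms landed after $t$. All the clusters in their histories avoided $A_t$, because the islands only grow. Distinct nuclei have disjoint histories.

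Suppose first that such a history contains a cluster of size $s\le n$ lasting longer than $H/D_s$. Choose one with no such predecessor. It is formed by a short pattern and then avoids $A_t$ for time $H/D_s$. Trees with at most $n$ leaves have weight at most one, so the mean number of these events per site is at most

$$F^{-1}\sum_{\mathcal T}\|b_{\mathcal T}\|_2\,S(H)^{1/2}\le C\exp(-c\Gamma^{\eta/2}).\tag{13}$$

Otherwise, (11) shows that the oldest atom belongs to an object of size greater than $n$ by time $3t$. The history therefore contains a short pattern, completed in $[t,3t]$, in which two clusters of size at most $n$ form one of size greater than $n$.

Every tree of this kind has weight at most $J_n(\rho)$. For $n+1$ leaves this is the definition of $J_n$. For larger trees with only light mergers it follows from (9). In the remaining case $n=m$, and the last merger joins size $m$ to a size $j\ge2$. The weight is then at most

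$$J_{m-1}\,\frac{y}{D_-}\,\frac{\kappa y}{\min(D_1,D_m)}\le J_m,$$

by (6) and (8). By Lemma 6 and (7), the mean number of these nuclei per site is at most

$$CFt\,J(\rho)\le Cg^{2m}Ft\,J(r)=Cg^{2m}r^{-2}.$$

Now let $\theta$ be the final coverage, and sum over $Ft=2^{-k}\theta\ge\theta_0$ with $k\ge1$. The sum is at most $Cg(\theta)^{2m}r(\theta)^{-2}$, because

$$r(2^{-k}\theta)^{-2}\le2^{-k/(2m+1)}r(\theta)^{-2},\qquad g(2^{-k}\theta)\le(1+k)g(\theta).$$

The nuclei not yet counted have an oldest atom that landed before coverage $2\theta_0$, so they contribute at most $2\theta_0$. For $\theta\ge\Gamma^{-1/5}$,

$$r(\theta)^{-2}\ge\lambda^{-1/2}\,\Gamma^{-1/2+3/(20m+10)}.$$

This exceeds both $2\theta_0$ and the sum of the $O(\lambda)$ terms (13). ∎

*Proof of (b) and (c).* Let $U_R$ be the set of sites within distance $R\ge1$ of $A$. Then

$$|U_R|\le|A|+CR\,|\partial A|+CR^2q_c.\tag{14}$$

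To see this, mark one site in each island and take $z\in U_R\setminus A$. At most $CR^2q_c$ such sites have a marked site in $B(z,2R)$. For any other, an island runs from $B(z,R)$ out of $B(z,2R)$, and so meets at least $R$ rows, say, of the larger box.

If none of these rows is full within the box, the box contains at least $R$ boundary bonds. If one is full, the column through $z$ contains a boundary bond within distance $2R$ of $z$. Each alternative holds for at most $CR|\partial A|$ sites $z$, which proves (14).

By (2), the Cauchy–Schwarz inequality and part (a),

$$\sigma\le K\sqrt{N\theta}\le Cg^m\sqrt\theta/r.\tag{15}$$

By Lemma 4, there is a constant $M$ for which $U_{Mr}$ covers a mean fraction at least $3/4$ of the lattice. Thus

$$3/4\le\theta+CMg^m\sqrt\theta+CM^2r^2N_c .$$

For $\theta$ below some $\theta_1>0$, the first two terms on the right total at most $1/2$. Then $N\ge N_c\ge c/r^2$. For larger $\theta$, use the monotonicity of $N$ and $r(\theta_1)\le Cr(\theta)$. This proves (b).

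The upper bound in (c) is (15). For the lower bound, fix $\theta<1$. By (14), (15) and (a), we can choose $R'=cr$ so small that $U_{R'}$ covers a mean fraction at most $(1+\theta)/2$. Choose $R=Cr$ so large that Lemma 4 fails with probability at most $(1-\theta)/4$.

For a mean fraction at least $(1-\theta)/4$ of the sites $z$, the box $B(z,R')$ then contains no island site, while $A$ meets at least $cr$ rows, say, of $B(z,2R)$. Either each of these rows contains a boundary bond, or one is full and every column through $B(z,R')$ contains one. In both cases $B(z,2R)$ contains at least $cr$ boundary bonds. Summing over $z$ gives $\sigma\ge c/r$. ∎

The theorem can now be compared with earlier work. If $D_1\ge\dots\ge D_m$, induction in (4) gives $\Pi_m=D_1\cdots D_m$, the product expected when nuclei form by adding one adatom at a time. The predicted exponent $m/(2m+1)$ [3,4] then holds whenever $\ell_m\ge\ell_{m-1}$, with an additional factor $\lambda^{-m/(2m+1)}$ in $N$. For immobile dimers, Eq. (5) gives the factor $\lambda^{-1/3}$ of Ref. [6].

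The minima in (4) are what the collision kernel $D_i+D_j$ of the rate equations [4] suggests: the slower partner sets the time available for an encounter. They matter when the mobilities are not monotonic. For example, if $m=4$ and $D_2<D_1=D_3=D_4$, then $\Pi_4=D_1^2D_2^2$, whereas adatom addition gives $D_1^3D_2$. The route of largest weight ends with a collision between a dimer and a trimer.

They also matter for Cu(001). Since the constants in (5) do not depend on $D_2/D_1$, its low-temperature limit is exact. If $F\propto e^{-\Delta/k_BT}$ with $\Delta>E_0$, then

$$\lim_{T\to0}k_BT\ln\ell=\max\left\{\frac{\Delta-E_0}{6},\ \frac{2\Delta-E_0-\max(E_0,E_2)}{10}\right\}.$$

The barriers of Ref. [2] are $E_0=0.485$ eV and $E_2=0.463$ eV, so dimers are the faster species. The activation energy of $\ell$ is then $E_0/5=0.097$ eV, independent of $E_2$, in place of $(E_0+E_2)/10=0.0948$ eV. The value simulated there, $0.096\pm0.003$ eV, is consistent with both.

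A small ratio $D_2/D_1$ does not by itself make dimers irrelevant, since the threshold $(\Gamma\lambda)^{-1/3}$ is only about $0.004$ at $\Gamma=10^6$. Likewise, for $m=3$ and $D_2\asymp D_1$, the exponent changes from $2/5$ to $3/7$ when $D_3/D_1$ exceeds $(\Gamma\lambda)^{-1/5}$. With the rates tabulated in Ref. [2] and $F=4.8\times10^{-4}$ ML/s, this threshold is about $0.11$ at 213 K and $0.04$ at 263 K. The tabulated ratios $D_3/D_1$ are $0.021$ and $0.040$. Trimers may therefore contribute at the highest temperature, although unknown constants make this comparison only suggestive.

Parts (b) and (c) show that, in this model, coalescence does not alter the asymptotic flux exponent of the density of nuclei or of steps. For the number of separate islands, the lower bound is proved only up to $\theta_1$. The constants and the threshold on $\Gamma$ have not been evaluated, so the theorem does not predict the slopes measured at experimental fluxes. The model also omits dissociation and the internal structure of the mobile clusters.

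In summary, the density of nuclei in a two-dimensional growth model with compact islands and mobile clusters has been determined up to constant factors, including its logarithmic correction. The dependence on the mobilities is a minimum over merger trees. For adatoms and dimers the result covers every ratio $D_2/D_1$. It proves Eq. (1), with an added logarithm, in the range $(\Gamma\lambda)^{-1/3}\le D_2/D_1\le1$, and gives the laws that replace it on either side.

---

[1] J. A. Venables, Philos. Mag. **27**, 697 (1973).

[2] I. Furman, O. Biham, J.-K. Zuo, A. K. Swan and J. F. Wendelken, Phys. Rev. B **62**, R10649 (2000); arXiv:cond-mat/0101453.

[3] J. Villain, A. Pimpinelli, L.-H. Tang and D. E. Wolf, J. Phys. I (France) **2**, 2107 (1992).

[4] I. Furman and O. Biham, Phys. Rev. B **55**, 7917 (1997).

[5] M. C. Bartelt, S. Günther, E. Kopatzki, R. J. Behm and J. W. Evans, Phys. Rev. B **53**, 4099 (1996).

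[6] L.-H. Tang, J. Phys. I (France) **3**, 935 (1993); H. Jeong, B. Kahng and D. E. Wolf, Physica A **245**, 355 (1997).

[7] P. L. Krapivsky, J. F. F. Mendes and S. Redner, Phys. Rev. B **59**, 15950 (1999); Y. A. Kryukov and J. G. Amar, Phys. Rev. E **83**, 041611 (2011).

[8] N. Georgiou and A. R. Wade, *Deposition, diffusion, and nucleation on an interval*, arXiv:2010.00671.

[9] This is a version of the model of M. C. Bartelt and J. W. Evans, Surf. Sci. **298**, 421 (1993). Order the sites around each nucleus along a square spiral. Place each captured atom on the first site outside $A$ in the spiral of some nucleus of its island. Then $A$ is a union of $q$ initial segments of spirals. A segment whose largest square has side $a_j$ has at most $a_j+2$ right-facing boundary bonds, and all but one of them end a horizontal run of at least $a_j$ sites. Runs ending at distinct right-facing bonds of $\partial A$ are disjoint. Separating the segments according to whether $a_j<a=\sqrt{|A|/q}$ bounds the number of these bonds by $q(a+2)+|A|/a\le4\sqrt{q|A|}$. The four directions give (2) with $K=16$.

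[10] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010); M. T. Barlow, *Random Walks and Heat Kernels on Graphs* (Cambridge University Press, 2017).

[11] M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete **53**, 183 (1980).

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4. The form used here is that the mean of a nonnegative sum over ordered tuples of distinct Poisson points equals the integral of the summand against the product intensity.
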